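# Exact minimum-weight decoding of surface codes in time $n^{7/6+o(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under independent bit-flip and phase-flip noise, the best known worst-case bound for exact minimum-weight decoding of the toric, planar and rotated surface codes on $n$ qubits is $O(n^{3/2}\log n)$. We give a randomized exact decoder that runs in time $n^{7/6+o(1)}$ on every syndrome. The same bound holds for the three-dimensional decoding graphs that arise from noisy measurements. With bounded integer weights, the method also computes minimum $T$-joins in time $n^{6/5+o(1)}$ in planar graphs and $m^{4/3+o(1)}$ in all graphs.

## 1. Introduction

Let $G=(V,E)$ be a graph with nonnegative integer edge weights $w$, and let $T,V_0\subseteq V$ be disjoint. For $J\subseteq E$, let $\partial J$ be the set of vertices of odd degree in $J$. The **join problem** asks for a minimum-weight $J$ with $\partial J\oplus T\subseteq V_0$. We assume that some such $J$ exists.

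For $V_0=\emptyset$ this is the minimum $T$-join problem [EJ73]. Separate minimum-weight (SMW) decoding of a surface code consists of two unit-weight instances, in which edges are qubits, $T$ is the syndrome and $V_0$ is the boundary [DKLP02].

### Previous results

Bazzi [Baz26] proved that SMW decoding of the toric, planar and rotated codes takes $O(n^{3/2}\log n)$ time, using the separator method of Lipton and Tarjan [LT80]. The same bound for planar $T$-joins and planar maximum cut is due to Barahona [Bar90] and to Shih, Wu and Kuo [SWK90]. It is still the bound used in current work [FSW26]. In general graphs, parity gadgets and the weighted matching algorithm of Duan, Pettie and Su [DPS18] give $\tilde O(m^{3/2})$. I know of no smaller exponent, even for unit weights on the square grid.

Faster randomized algorithms are known for maximum-*cardinality* matching. We use two of them as black boxes.

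* **(M1)** [OAI26, preprint] In any graph with $n$ vertices and $m$ edges, a maximum matching can be found in time $(n+m)^{1+o(1)}$, with probability at least $2/3$.
* **(M2)** [MS06, YZ07] In graphs of bounded genus, a maximum matching can be found in randomized time $O(n^{\omega/2+\varepsilon})$ for every $\varepsilon>0$. Here $\omega<2.372$ is the exponent of matrix multiplication.

Neither gives a decoder directly. The reductions from maximum-weight to maximum-cardinality matching [HK12, Pet12] make one call per unit of the largest weight, and forcing a matching to be perfect raises that weight to $\Theta(n)$.

### New results

**Theorem 1.** SMW decoding of the toric, planar and rotated surface codes on $n$ qubits can be performed exactly in time $n^{7/6+o(1)}$. The algorithm is randomized and succeeds with high probability on every syndrome.

**Theorem 2.** For integer weights bounded by a constant, the join problem can be solved with high probability within the following times.

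| Graphs | Previous bound | Using (M1) | Using only (M2) |
|---|---|---|---|
| Surface-code lattices | $O(n^{3/2}\log n)$ | $n^{7/6+o(1)}$ | $O(n^{1/2+\omega/3+\varepsilon})\le O(n^{1.291})$ |
| Three-dimensional lattice graphs (§8) | $\tilde O(n^{3/2})$ | $n^{7/6+o(1)}$ | |
| Planar graphs | $O(n^{3/2}\log n)$ | $n^{6/5+o(1)}$ | $O(n^{3/5+3\omega/10+\varepsilon})\le O(n^{1.312})$ |
| All graphs, in terms of $m$ | $\tilde O(m^{3/2})$ | $m^{4/3+o(1)}$ | |

The last column shows that the polynomial improvement for surface codes does not depend on the preprint [OAI26]. By planar duality [Had75, Bar90], the planar bounds also hold for unweighted maximum cut and for ground states of zero-field $\pm J$ spin glasses on planar graphs.

Unlike the algorithm of [Baz26], ours is randomized and needs bounded weights. We do not consider most-likely-coset decoding.

### Method

We allow a vertex to have the wrong parity at a price, called its *cap*. Raising caps creates *deficient* vertices, and Edmonds' algorithm repairs each of these with one search of the whole graph.

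To make the searches local, we add random caps of density $\varphi$ at all price scales. A counting argument shows that $k$ changes to the instance can turn only $\tilde O(k/\varphi)$ slack caps into useful ones (§3). We then cut off each search after $\tilde O(k/\varphi)$ work and move its deficiency to a random explored vertex. After these moves, a constant number of cardinality matching computations removes half of the $k$ deficiencies in expectation (§6). Divide and conquer keeps the total number of deficiencies small (§7, §8).

Several ingredients have precedents. One cardinality matching per dual step is the approach of [HK12, Pet12]. Bounding violated constraints through a random sample is in the spirit of Clarkson [Cla95]. Switching a path to a random explored vertex is borrowed from local cut algorithms [FNSYY20].

## 2. Joins with caps

**Normalization.** Delete loops and isolated vertices, and keep only the lightest of any parallel edges. Replace each vertex of degree above 3 by a path of zero-weight edges, one vertex of which inherits membership in $T$ or $V_0$. This can be done without increasing the genus. Finally, double all weights.

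From now on $G$ has $n$ vertices, maximum degree 3, and even weights in $[0,W]$ for a constant $W\ge2$. Put $\Lambda=2Wn$, so that $\Lambda>w(E)$.

Fix $\gamma\in[1,3/2)$. We assume that a maximum matching can be found in time $\tilde O(s^\gamma)$ in graphs of size $O(s)$ whose genus is at most that of $G$. Repetition makes every call succeed with high probability.

Sections 2–6 apply to any induced subgraph of $G$, and $s$ denotes its number of vertices. The notation $\tilde O$ and the phrase "with high probability" (whp) always refer to $n$.

A **cap vector** is a map $c:V\to\{0,\dots,\Lambda\}$. Write $c(S)=\sum_{v\in S}c(v)$, and define

$$f(S)=\min\{w(J):\partial J\oplus T=S\},\qquad \operatorname{opt}(c)=\min_S\,\bigl(f(S)+c(S)\bigr),$$

where $\min\emptyset=\infty$. A minimizing set $S$ is **$c$-optimal**.

We say that a cap vector $y$ **certifies** $c$ if $y\le c$ and $\operatorname{opt}(y)=\operatorname{opt}(c)$. In that case

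$$S\text{ is }c\text{-optimal}\iff S\text{ is }y\text{-optimal and }c=y\text{ on }S.\tag{1}$$

**Lemma 3.**

(a) If $f(S)<\infty$ and $S$ is not $c$-optimal, then some $S'$ with $|S\oplus S'|=2$ has smaller cost.

(b) If $S$ is $c$-optimal and $c'$ differs from $c$ at no more than $k$ vertices, then some $c'$-optimal $S'$ has $|S\oplus S'|\le2k$.

(c) If $S$ is $y$-optimal and $u,v\in S$ are distinct, then $y(u)+y(v)\le\operatorname{dist}_w(u,v)$.

*Proof.* Give an edge set $J$ the cost $w(J)+c(\partial J\oplus T)$, and let $J$ attain $f(S)$. For any $J'$, the set $J\oplus J'$ splits into edge-disjoint cycles and paths, with all path ends distinct. The effects on the cost of switching these parts are additive.

For (a), take $J'$ optimal. Switching a cycle cannot lower the cost of $J$, so switching some path does.

For (b), take $J'$ optimal for $c'$. Let $Z$ consist of the cycles and of the paths at both of whose ends $c=c'$. Switching $Z$ changes the $c$-cost of $J$ by some $\delta\ge0$, and it changes the $c'$-cost of $J'$ by $-\delta$. So $J'\oplus Z$ is optimal for $c'$, and it differs from $J$ by at most $k$ paths.

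For (c), switch a shortest path from $u$ to $v$. ∎

## 3. Random caps

An **item** is a pair $(v,\theta)$, where $v$ is a vertex and $\theta\in[1,\Lambda]$ is a power of two. For a set $X$ of items, $c\wedge X$ is the cap vector whose value at $v$ is the minimum of $c(v)$ and all $\theta$ with $(v,\theta)\in X$. An item $e$ **improves** $c$ if $\operatorname{opt}(c\wedge\{e\})<\operatorname{opt}(c)$.

Put $\mu_k=\lceil Ck\log n/\varphi\rceil$, where $C$ is a large constant. Call a pair $(c_0,X)$ **$\varphi$-good** if it has the following property.

> Let $k\ge1$, let $c_1,c_2$ be cap vectors that each differ from $c_0$ at no more than $k$ vertices, and let $y$ certify $c_1\wedge X$. Then at most $\mu_k$ items $(v,\theta)$ with $\theta>y(v)$ improve $c_2\wedge X$.

The property covers all $c_1,c_2,y$, so the algorithm may choose these after seeing $X$.

**Lemma 4.** Fix $c_0$ and $\varphi\in(0,1)$. If $X$ contains each item independently with probability $\varphi$, then $(c_0,X)$ is $\varphi$-good whp.

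*Proof.* Fix $k\le n$ and $c_1,c_2$. Let $D$ be the set of at most $2k$ vertices where $c_1\ne c_2$. Call $X$ *bad* if the property fails for these $c_1,c_2$ and some $y$.

For each bad $X$, fix such a $y$. Let $S_1$ be the lexicographically first $(c_1\wedge X)$-optimal set. By Lemma 3(b), fix a $(c_2\wedge X)$-optimal set $S_2$ with $|S_1\oplus S_2|\le4k$.

From the more than $\mu_k$ offending items, discard the $O(k\log n)$ items at vertices of $D\cup(S_1\oplus S_2)$. At least $4j/\varphi$ remain, where $j=\lfloor Ck\log n/8\rfloor$. None lies in $X$, since each improves $c_2\wedge X$.

No remaining item $(v,\theta)$ has $v\in S_2$. Otherwise $v\in S_1\setminus D$, and (1) gives $(c_2\wedge X)(v)=(c_1\wedge X)(v)=y(v)<\theta$, so the item would change nothing.

Let $Y$ be any set of $j$ remaining items, and put $X'=X\cup Y$.

*Claim: each $X'$ arises from at most $(n+1)^{4k}2^j$ pairs $(X,Y)$.*

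Every item of $Y$ has $\theta>y(v)$. Hence $y$ certifies $c_1\wedge X'$, and the cap equals $y$ at the same vertices as in $c_1\wedge X$. By (1), these two cap vectors have the same optimal sets. So $X'$ determines $S_1$, which leaves at most $(n+1)^{4k}$ choices for $S_2$.

Fix $S_2$, and let $X_0$ consist of the items of $X'$ at vertices of $S_2$. Then $X_0\subseteq X$. Call $I\subseteq X'$ a *witness* if $|I|\le2$ and $S_2$ is not optimal for $c_2\wedge(X_0\cup I)$. The witnesses depend only on $X'$ and $S_2$. They have two properties.

* *No witness is contained in $X$.* If $I\subseteq X$, then passing from $X$ to $X_0\cup I$ preserves the cost of $S_2$ and lowers no other cost.
* *Each $e\in Y$ lies in a witness $I$ with $I\cap Y=\{e\}$.* Adding $e$ to $X$ lowers the optimum and preserves the cost of $S_2$. By Lemma 3(a), some cheaper set has at most two vertices outside $S_2$. For each such vertex whose cap is attained by an item of $X\cup\{e\}$, put one such item in $I$. Then $I$ is a witness, and it contains $e$ by the first property.

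So $Y$ is an inclusion-minimal hitting set of the witnesses. There are at most $2^j$ such sets of size $j$. To see this, start from the empty set and repeatedly branch on the at most two elements of the first witness not yet hit. Every minimal hitting set of size $j$ appears at depth $j$. This proves the claim.

Each outcome $X'$ has probability at least $\varphi^j$ times that of $X$. Each bad $X$ has at least $\binom{\lceil 4j/\varphi\rceil}{j}\ge(4/\varphi)^j$ choices of $Y$. Summing over all pairs gives

$$4^j\Pr[X\text{ is bad}]\le(n+1)^{4k}2^j.$$

There are $n^{O(k)}$ pairs $c_1,c_2$. For large $C$, a union bound over these pairs and over $k$ proves the lemma. ∎

## 4. Primal–dual states

We use the standard terminology of Edmonds' weighted matching algorithm [Edm65, LP86, GMG86].

Form a graph $H$ as follows. Replace each vertex $v$ by a zero-weight clique of **copies**: five if $v\in T$, and four otherwise. For each edge $uv$, join all copies of $u$ to all copies of $v$ with weight $w(uv)$.

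A **state** consists of a matching $M$ of $H$, a laminar family of blossoms that includes all singletons, and an integer $z_B\ge0$ for each blossom $B$. The *slack* of an edge is its weight minus the sum of $z_B$ over the blossoms containing exactly one of its ends. All slacks must be nonnegative. The edges of $M$ and of the blossom cycles must be *tight*, meaning of slack zero.

Maximal blossoms are called **nodes**. Recall that any element of a blossom can be made its base by rematching along tight edges.

Clique edges have weight zero, so every blossom with $z_B>0$ is a union of cliques. Thus the slack of an edge depends only on the cliques of its ends. Define $y(v)$ as the sum of $z_B$ over the blossoms containing any one copy of $v$. An edge between copies of $u$ and $v$ in different nodes satisfies

$$y(u)+y(v)\le W.\tag{2}$$

If two copies of one vertex are ever both exposed, we match them along their tight edge. Let $R$ be the set of vertices with an exposed copy.

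**Lemma 5.** In every state, $R$ is $y$-optimal and $\operatorname{opt}(y)=\sum_Bz_B$. The set $J_M$ of edges of $G$ used an odd number of times by $M$ attains $f(R)$.

*Proof.* Take any $J$, and put $S=\partial J\oplus T$. Lift $J$ to a matching of $H$ using distinct copies, expose one copy of each vertex of $S$, and match the remaining copies inside their cliques. This is possible because degrees are at most 3 and the clique sizes have the right parity.

Every blossom is odd, so it contains an exposed copy or is left by a matching edge. Hence $w(J)+y(S)\ge\sum z_B$.

For $M$, each blossom is counted exactly once in this way, and all matching edges are tight. Hence $w(M)+y(R)=\sum z_B$. Finally, $\partial J_M\oplus T=R$ and $w(J_M)\le w(M)$. ∎

A state is **feasible** for $c$ if $y\le c$. Its **deficient** set is then

$$F=\{v\in R:y(v)<c(v)\}.$$

If $F=\emptyset$, the state **solves** $c$, and $R$ is $c$-optimal. In general, Lemma 5 gives

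$$y\text{ certifies the vector obtained from }c\text{ by lowering it to }y\text{ on }F.\tag{3}$$

**Alternating forests.** We grow alternating forests of nodes along tight edges, with the usual grow, shrink and expand operations. The roots are exposed nodes whose exposed copies have $y$-values of equal parity. An outer copy stays outer while the forest exists.

For any outer copy $x$, we may **switch to $x$**. This flips the alternating path from the root, so that $x$ is exposed in place of the root's copy, and leaves $z$ unchanged.

A forest is **closed** if every tight edge leaving an outer node enters an inner node, and every inner non-singleton node has $z>0$. A **dual step** adds 1 to $z$ on outer nodes and subtracts 1 on inner nodes.

**Lemma 6.** A dual step on a closed forest produces a state. It raises $\operatorname{opt}(y)$ by the number of roots.

*Proof.* Weights are even, so the ends of a tight edge have $y$-values of equal parity. An edge between different outer nodes therefore has even positive slack. An edge from an outer node to a node outside the forest has slack at least 1. So slacks stay nonnegative. Matching edges, forest edges and blossom edges stay tight. Each tree has one more outer node than inner nodes, which gives the stated increase.

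To see that $z$ stays nonnegative, we show that no inner node is a singleton. Suppose that a copy of $v$ is one. Then $y(v)=0$. Its two neighbours $a,b$ in the forest lie in different outer nodes. Every copy of $v$ is equal or tightly adjacent to each of $a$ and $b$.

Since the forest is closed, no copy of $v$ is outer, and hence all are inner. They are singletons because $y(v)=0$. Their mates, at least four in number, lie in distinct outer nodes and in at most three cliques. Two mates are therefore joined by a tight clique edge, which contradicts closedness. ∎

## 5. A global phase

**Lemma 7.** Take a state feasible for $c$, and a set $A\subseteq F$ on which $y$ has constant parity. In time $\tilde O(s^\gamma)$ we can compute a feasible state, with values $y'$ and deficient set $F'\subseteq F$, such that:

* $|y'-y|\le1$ everywhere;
* $y'=y+1$ on $F'\cap A$, and $y'=y$ on $F'\setminus A$;
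* $\operatorname{opt}(y')\ge\operatorname{opt}(y)+|F'\cap A|$.

We call this operation a **phase on $A$**.

*Proof.* Repeatedly expand non-singleton nodes with $z=0$. Each remaining non-singleton node corresponds to a connected vertex set of $G$. Contract these sets and keep only tight edges. This gives a minor $G'$ of $G$, whose vertices we call *sites*.

A vertex $v$ is *available* if $y(v)=c(v)$ or $v\in R\setminus A$. A site is *required* if it contains no available vertex.

Let $K$ be the graph of nodes and tight edges. Below we compute a matching of $K$ that

1. exposes at most one node per site;
2. fully covers each required site that $M$ fully covers;
3. exposes as few nodes in required sites as any matching of $K$.

Adopt this matching. In an exposed site that is not required, put the exposed copy at an available vertex. In an exposed required site, keep it at its old vertex, which lies in $A$.

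Grow a forest from the exposed nodes of required sites. By property 3, it meets no augmenting path, and no node of a non-required site becomes outer. So the forest closes, and $y<c$ on its outer nodes. One dual step gives all the assertions.

*Reduction to a graph of the same genus.* Call an edge set of $G'$ *admissible* if it has degree at most 1 at each contracted site. It *violates* a contracted site where it has degree 0. It violates an uncontracted site $v$ where its degree has the wrong parity for $T$.

As in Lemma 5, every matching of $K$ projects to an admissible set, and it exposes a node in each violated site. Conversely, every admissible set lifts to a matching that exposes exactly one node in each violated site and no others.

The same two statements hold for the following graph $K^\circ$, built from Fisher-type gadgets. Replace an uncontracted site $v$ of degree $d$ by a path $a_1b_1\cdots a_db_d$ and ports $p_1,\dots,p_d$. Join $p_i$ to $a_i$ and $b_i$, and attach the $i$th edge of $v$ to $p_i$. If $d+[v\in T]$ is odd, append one more vertex to the path.

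After any $i$ ports are deleted, the gadget has a Hamiltonian path, and its number of vertices is congruent to $i+[v\in T]$ modulo 2. This proves the two statements. With the ports in rotation order, the genus of $K^\circ$ is at most that of $G$.

Let $M^\circ$ be the lift to $K^\circ$ of the projection of $M$, and let $Q$ be the set of vertices of $K^\circ$ in required sites. It suffices to find a matching of $K^\circ$ that covers as much of $Q$ as possible, including every vertex of $Q$ covered by $M^\circ$. Projecting it and lifting to $K$ gives properties 1–3.

*Covering $Q$.* Compute a maximum matching $N$ of $K^\circ$, and from it the Gallai–Edmonds decomposition [LP86], in near-linear further time. This gives a vertex set $\Gamma$ such that each component of $K^\circ-\Gamma$ is factor-critical or perfectly matched by $N$. Moreover, $N$ matches $\Gamma$ into distinct factor-critical components.

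Call a factor-critical component *full* if it lies in $Q$. Compute a maximum matching $N'$ between $\Gamma$ and the full components. This bipartite graph is a minor of $K^\circ$.

View $N$ also as a matching between $\Gamma$ and components. Augment $N'$ along the paths of $N\oplus N'$ that start at vertices of $\Gamma$ missed by $N'$. This covers $\Gamma$ and uncovers no component. Extend the matching inside the components, exposing a vertex outside $Q$ in each unmatched factor-critical component that is not full.

Every matching exposes a vertex in each full component that it does not match to $\Gamma$. So the result $N''$ covers as much of $Q$ as possible.

Finally, whenever a vertex of $Q$ is covered by $M^\circ$ but not by $N''$, switch $N''$ along the path of $M^\circ\oplus N''$ that starts there. This covers that vertex and uncovers at most one vertex, which $M^\circ$ does not cover. ∎

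## 6. Repairing many deficiencies at once

**Proposition 8.** Let $c=c_0\wedge X$, where $(c_0,X)$ is $\varphi$-good. From a state feasible for $c$ with at most $k$ deficient vertices, we can compute a state solving $c$, whp, in time

$$\tilde O\bigl(s^\gamma+k\min\{s,k/\varphi\}\bigr).$$

### The algorithm

Call a vertex, or one of its copies, **shallow** if its $y$-value is at most $W$. By (2), only shallow copies have edges leaving their node. Put $\nu=80\mu_k$, and let $\theta^*$ be the least power of two greater than $W$.

A **local search** from a deficient vertex $u$ grows a single alternating tree from $u$. It makes a dual step whenever the tree is closed. It keeps a list of the shallow outer copies, adding them one at a time, and scans only their edges. It stops in one of three ways.

* A tight edge leads from an outer copy to another exposed node. Augment.
* The tree is closed and an outer copy has $y=c$. Switch to that copy, without making the dual step.
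* The list reaches length $\nu$. Switch to a uniformly random listed copy. We call this **parking**.

A search preserves feasibility. It removes the deficiency at $u$ or, by parking, moves it. Other deficiencies either disappear or keep their positions and $y$-values.

A **round** has two parts.

1. Take the deficiencies present at the start of the round in turn. Run one local search from each that still exists.
2. Run one phase on the deficient vertices with odd $y$. All deficient vertices now have even $y$. Then run $\sigma=4\theta^*$ phases on all deficient vertices.

We repeat rounds until no deficiency remains. Proposition 8 follows from Lemma 7 and the next two lemmas.

### Cost of a round

**Lemma 9.** The local searches of one round take time $\tilde O(s+k\min\{s,k/\varphi\})$.

*Proof.* Let $U$ be the set of copies ever listed during one search. We first show that the search costs $\tilde O(1+|U|)$ amortized time, and then bound $|U|$.

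*Implementation.* As in [GMG86], store the copies of each node in a concatenable balanced tree, with lazy offsets for $y$ and with minima of $y$ and $c-y$. Each of the following then takes $O(\log n)$ time: finding the node of a copy, changing a node's dual value, testing a node for a reached cap, and reporting its next shallow copy.

Shrinking or expanding a blossom costs $O(\log n)$ per sub-blossom. Charge each expansion to the shrink that created the blossom. Building the structure, and expanding blossoms present at the start of the round, cost $\tilde O(s)$ in total. Rematching inside a blossom is postponed until it is expanded or the searches end.

Each inner node enters the tree together with an outer node, which contains a newly listed copy by (2). So growing, shrinking and the final switch cost $\tilde O(1+|U|)$, apart from expansions.

After each dual step, expand inner nodes with $z=0$, update the list, and rescan it. Apart from expansions, the step and the rescan cost $O(\log n)$ per listed copy. A listed copy gains 1 in $y$ at every step, so it is scanned at most $W+1$ times. If the list is empty, no edge leaves the root, and we make all remaining steps at once. This proves the amortized bound.

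*The size of $U$.* Clearly $|U|\le5s$. Suppose the search makes $\Delta\le\Lambda$ dual steps, and let $y_t$ be the values after $t$ steps. A copy first listed after $t$ steps has *age* $\Delta-t$. The list never exceeds length $\nu$, so at most $(4W+1)\nu$ copies have age at most $4W$.

Fix $\alpha>4W$, and consider the copies with age in $[\alpha,5\alpha/4]$. Let $t_0$ be the earliest listing time among them, and let $\theta$ be a power of two in $[\alpha/2,\alpha)$. Each of these copies is shallow at some time in $[t_0,t_0+\alpha/4]$ and is then outer for at least $\alpha$ steps. So its vertex $v$ satisfies

$$y_{t_0}(v)\le W+\alpha/4<\theta<\alpha\le y_\Delta(v).$$

Let $F$ be the deficient set at the start of the search. Obtain $c_1$ and $c_2$ from $c_0$ by replacing its values on $F$ with $y_{t_0}$ and $y_\Delta$, respectively. By (3), $y_{t_0}$ certifies $c_1\wedge X$, and $y_\Delta$ certifies $c_2\wedge X$.

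We claim that $(v,\theta)$ improves $c_2\wedge X$. In the final tree, all copies of $v$ lie in one outer node. Switching to one of them would give a $y_\Delta$-optimal set $R'$ with $v\in R'\subseteq R\cup\{v\}$. On $R$, the vector $c_2\wedge X$ equals $y_\Delta$. So, once $(v,\theta)$ is added, $R'$ costs at most

$$\operatorname{opt}(y_\Delta)-y_\Delta(v)+\theta<\operatorname{opt}(c_2\wedge X).$$

By goodness there are at most $\mu_k$ such vertices $v$. The ages above $4W$ are covered by $O(\log n)$ intervals of this form. Hence $|U|=O(\mu_k\log n)=\tilde O(k/\varphi)$. ∎

### Progress in a round

**Lemma 10.** If a round starts with $k_0\le k$ deficient vertices and ends with $k_1$, then $\mathbb E[k_1]\le k_0/2$. Hence $O(\log n)$ rounds suffice whp.

*Proof.* For the analysis, maintain a set $\Pi$ of items, empty at the start of the round. Call a parking at $v$ *safe* if $(v,\theta^*)$ does not improve $c\wedge\Pi$. In that case, add the item to $\Pi$. Thus $\operatorname{opt}(c\wedge\Pi)=\operatorname{opt}(c)$ throughout.

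Consider the moment before a parking. Apply goodness to the current $y$, with $c_1$ given by (3) and $c_2=c_0\wedge\Pi$. Every listed copy has $y\le W<\theta^*$. So at most $5\mu_k$ of the $\nu$ choices are unsafe. The number $q$ of unsafe parkings in the round therefore satisfies

$$\mathbb E[q]\le k_0/16.$$

Let $R,y,F$ describe the state after the searches. Every vertex of $F$ was the target of a parking and is still shallow. Define two cap vectors:

* $c'$ is $c$, lowered to $\min\{c,\theta^*\}$ at the safely parked vertices of $F$;
* $\hat c$ is $c'$, lowered to $y$ at the remaining, at most $q$, vertices of $F$.

Then $y\le\hat c$. Evaluating $\hat c$ on $R$ gives

$$\operatorname{opt}(\hat c)\le\operatorname{opt}(y)+\theta^*k_0.\tag{4}$$

Since $c\wedge\Pi\le c'\le c$, the vector $c'$ certifies $c$. Let $S^*$ be $c$-optimal. By (1), it is $c'$-optimal and $c'=c$ on it. By Lemma 3(b), some $\hat c$-optimal set $S$ has $|S\oplus S^*|\le2q$. So $\hat c=c$ at all but at most $3q$ vertices of $S$.

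Let $y'$ be the values after the $\sigma+1$ phases. We have both $y'\le c$ and $y'\le y+\sigma+1\le\hat c+\sigma+1$. Therefore

$$\operatorname{opt}(y')\le f(S)+y'(S)\le\operatorname{opt}(\hat c)+3q(\sigma+1).\tag{5}$$

By Lemma 7, the first phase does not lower $\operatorname{opt}(y)$, and each of the other $\sigma$ phases raises it by at least $k_1$. Together with (4) and (5), this gives

$$\sigma k_1\le\theta^*k_0+3q(\sigma+1).$$

Hence $k_1\le k_0/4+4q$. Taking expectations proves the lemma. ∎

## 7. The full algorithm

A **decomposition** of $G$ is a rooted tree of depth $O(\log n)$ whose vertices are subsets of $V$, called *pieces*. The root is $V$, the leaves are singletons, and the children of a piece partition it. The **seam** of a piece $P$ consists of the ends of the edges that join different children of $P$.

Let $1\le r\le n$ and $1\le\beta\le n/2$. An **$(r,\beta)$-decomposition** has the following property for each piece $P$. Any set of seam vertices that are pairwise more than $r$ edges apart in $G[P]$ has size at most

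$$b_P=O\bigl(1+\beta\sqrt{|P|/n}\bigr).$$

**Proposition 11.** Given an $(r,\beta)$-decomposition, the join problem can be solved whp in time

$$\tilde O\bigl(r\,n^\gamma+\sqrt\beta\;n^{(1+\gamma)/2}\bigr).$$

*Proof.* Sample a set $X$ of items with density $\varphi=\beta/n$. For a piece $P$, let $c_P(v)=0$ if $v\in V_0$ or $v$ has a neighbour outside $P$. Let $c_P(v)=\Lambda$ otherwise.

We compute, from the leaves upward, a state on $G[P]$ that solves $c_P\wedge X$. At a leaf the cap is zero, so we take $z=0$ and match within the clique. Steps 1 and 2 treat an internal piece. Step 3 is run once, at the root.

**Step 1: merge the children.** Take the union of their states. All seam vertices have $y=0$, so this is a state on $G[P]$.

In addition to $c_P\wedge X$, impose a temporary cap $Wr$ on each seam vertex. The state is feasible, and every deficient vertex lies on the seam and has $y=0$. Run $Wr$ phases on all deficient vertices. Each phase raises $y$ at every surviving deficient vertex, so none survives. This costs $\tilde O(r|P|^\gamma)$.

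**Step 2: remove the temporary caps.** Put

$$k_P=\max\bigl\{1,\sqrt{\varphi|P|^\gamma}\bigr\},\qquad p_P=\min\{1/2,\;k_P/b_P\}.$$

In each *stage*, delete each remaining temporary cap independently with probability $p_P$. Then restore a solving state with Proposition 8. Whp, $O(p_P^{-1}\log n)$ stages remove all temporary caps.

The deletions are independent of $X$. So Lemma 4 and a union bound show that the goodness hypothesis holds at every stage of every piece, whp.

A deletion makes $v$ deficient only if $v\in R$ and $y(v)=Wr$. By Lemma 3(c), such vertices are pairwise at weighted distance at least $2Wr$, and hence more than $r$ edges apart. So there are at most $b_P$ of them on the seam at the start of a stage.

By a Chernoff bound, a stage creates $O(k_P\log n)$ deficiencies whp. By the choice of $k_P$, it costs $\tilde O(|P|^\gamma)$. Step 2 therefore costs

$$\tilde O\bigl(|P|^\gamma(1+b_P/k_P)\bigr)=\tilde O\bigl(|P|^\gamma+\sqrt\beta\,|P|^{(1+\gamma)/2}\bigr).$$

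The pieces on one level are disjoint, and both exponents of $|P|$ are at least 1. So Steps 1 and 2, summed over all pieces, meet the stated bound.

**Step 3: remove the random caps.** We now have a state solving $c_V\wedge X$. Put

$$p=\min\bigl\{1/2,\;n^{-1}\sqrt{n^\gamma/\varphi}\bigr\}.$$

In each stage, delete each remaining item independently with probability $p$, and apply Proposition 8. Whp, $O(p^{-1}\log n)$ stages remove all items.

After the deletions of stage $j$, the remaining set $X_j$ contains each item independently with probability $\varphi_j=\varphi(1-p)^j$. So $(c_V,X_j)$ is $\varphi_j$-good whp. Also whp, the stage deletes $k=\tilde O(1+p\varphi_jn)$ items, and so creates at most that many deficiencies.

If $p\varphi_jn\le1$, then $kn=\tilde O(n)$. Otherwise $k^2/\varphi_j=\tilde O(p^2\varphi n^2)=\tilde O(n^\gamma)$. In both cases the stage costs $\tilde O(n^\gamma)$. Step 3 therefore costs

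$$\tilde O(n^\gamma/p)=\tilde O\bigl(n^\gamma+\sqrt\beta\,n^{(1+\gamma)/2}\bigr).$$

The final state solves $c_V$. The join instance is feasible, so $\operatorname{opt}(c_V)\le w(E)<\Lambda$, and hence $R\subseteq V_0$. By Lemma 5, $J_M$ is a minimum-weight solution. ∎

## 8. Proofs of Theorems 1 and 2

With (M2), take $\gamma=\omega/2+\varepsilon$ for arbitrarily small $\varepsilon>0$. With (M1), take $\gamma=1$, charge each matching call its input size, and multiply the resulting bound by $n^{o(1)}$. Each decomposition below can be built in $\tilde O(n)$ time.

### Lattice graphs

A **$d$-dimensional lattice graph** has its vertices at integer points of a box in $\mathbb Z^d$, possibly with periodic directions. There are $O(1)$ vertices per point, and edges have length $O(1)$. We also require a constant $\ell_0$, at most the shortest side, such that every sub-box with all sides at least $\ell_0$ satisfies two conditions:

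* it contains a vertex;
* any two of its vertices at distance $\delta$ are joined inside it by a path of $O(1+\delta)$ edges.

Normalization preserves these properties. All three surface codes give two-dimensional lattice graphs of genus at most 1.

* The toric code gives the periodic $L\times L$ grid.
* The planar code gives the $L\times(L+1)$ grid without the edges inside its first and last columns. These columns form $V_0$.
* The rotated code gives one colour class of the chessboard $\{0,\dots,L\}^2$ with diagonal edges, and with $V_0$ on two opposite sides.

The product of any of these with a path is a three-dimensional lattice graph, and it remains one if further short edges are added. This covers the usual space-time decoding graphs for noisy measurements.

Decompose by halving a longest side until all sides are shorter than $2\ell_0$, and then split into singletons. Consider a piece $P$ with sides $\ell_1\ge\ell_2\ge\ell_3$, where $\ell_3=1$ if $d=2$. Its seam lies within distance $O(1)$ of at most three cross-sections: the cut and, in a periodic direction, the two ends. So a set of seam vertices pairwise more than $r$ edges apart has size

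$$O\bigl((1+\ell_2/r)(1+\ell_3/r)\bigr).$$

Since $|P|=\Theta(\ell_1\ell_2\ell_3)$, we have $\ell_2=O(|P|^{1/2})$ and $\ell_2\ell_3=O(|P|^{2/3})$.

For $d=2$ we may take $\beta=\sqrt n/r$. With $r=\lceil n^{1/2-\gamma/3}\rceil$, Proposition 11 gives

$$\tilde O\bigl(n^{1/2+2\gamma/3}\bigr).$$

This proves the first row of Theorem 2. Applying it to the primal and dual lattices proves Theorem 1.

For $d=3$ we may take $\beta=\sqrt n/r+n^{2/3}/r^2$. With $\gamma=1$ and $r=\lceil n^{1/6}\rceil$, we get $\beta=O(n^{1/3})$ and time $n^{7/6+o(1)}$. This proves the second row.

### Planar graphs

If $G$ is disconnected, make its components the children of the root. Let $P$ be a connected piece with $|P|>1$, and put $h=\lfloor r/2\rfloor-1$, where $r\ge4$.

Repeatedly cut a subtree of height exactly $h$ from a rooted spanning tree of $G[P]$. Together with the remainder, this partitions $P$ into at most $1+|P|/h$ connected clusters of diameter at most $2h$.

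Contract the clusters and weight each by its size. The weighted planar separator theorem [LT79] gives $O(\sqrt{1+|P|/r})$ clusters whose removal leaves components with at most $2|P|/3$ original vertices each. The children of $P$ are these components and the single vertices of the removed clusters.

Every seam vertex lies in or next to a removed cluster. Two seam vertices associated with the same cluster are at most $2h+2\le r$ edges apart. So we may take $\beta=\sqrt{n/r}$. With $r=\Theta(n^{(3-2\gamma)/5})$, Proposition 11 gives $\tilde O(n^{3(1+\gamma)/5})$. This proves the third row.

### General graphs

After normalization, $n=O(m)$. Split $G$ into components, and split each component directly into singletons. A connected piece $P$ contains $O(1+|P|/r)$ vertices that are pairwise more than $r$ edges apart, because the balls of radius $\lfloor r/2\rfloor$ around them are disjoint.

So we may take $\beta=n/r$. With $\gamma=1$ and $r=\lceil n^{1/3}\rceil$, Proposition 11 gives $m^{4/3+o(1)}$. This completes the proof of Theorem 2. ∎
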